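\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[The area theorem and the period bound]
{The area theorem and the period bound for Bergman kernel variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H20; Secondary 30C40, 32A25}
\keywords{Bergman kernel, exact differentials, Green function,
area theorem, Suita inequality}

\begin{document}
\begin{abstract}
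Deng, Huang, and Liu bounded the curvature of Bergman evaluation
matrices along Green sublevels from below in terms of periods.
We derive their inequality from one test function in the Bergman
extremal problem and the area theorem. No variation formula for the
Green function and no period matrix is required. In the case of
equality, the same computation produces the Riemann map of the
sublevel. We also give short proofs of their defect formula and
stability estimate. A residue argument shows that the evaluation
matrices have locally Lipschitz derivatives, even at critical levels.
\end{abstract}
\maketitle

\section{Introduction}
The Bergman kernel is the value of a maximum problem, so every
competitor gives a lower bound for it. If the competitor is extremal
at one level of a family of domains, it also gives a lower bound for
the second derivative at that level. We use this observation to give
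a short proof of the period bound of Deng, Huang, and Liu \cite{DHL},
together with its equality case.

Throughout, $D$ is a bounded plane domain with $C^\infty$ boundary,
$q$ is a point of $D$, and $\Phi$ is the negative Green function with
pole $q$. The capacity $c_D(q)$ and the sublevels $D_t$ are given by
\[
\Phi(z)=\log|z-q|+\log c_D(q)+o(1)\quad(z\to q),
\qquad D_t=\{\Phi<t\}\quad(t<0).
\]
We call $t$ critical if $\nabla\Phi$ vanishes somewhere on
$\{\Phi=t\}$, and regular otherwise. The Bergman space $A^2(\Omega)$
carries the product $\langle f,g\rangle=\int_\Omega f\bar g\,dA$.
The functions with a single-valued primitive form a closed subspace
$A^2_e(\Omega)$, and $\Pi_e$ is the orthogonal projection onto it.
The reproducing kernels of the two spaces are $K_\Omega$ and
$K_\Omega^e$.

\subsection{The curvature inequality}
Fix linearly independent functionals $L_1,\ldots,L_d$, each a finite
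linear combination of values and derivatives at points of $D$.
We consider only levels $t$ for which $D_t$ contains these points.
Define $k_{j,t}\in A^2(D_t)$ by $L_jf=\langle f,k_{j,t}\rangle$,
and form the Gram matrices
\[
M_{ij}(t)=\langle k_{j,t},k_{i,t}\rangle,\qquad
M^e_{ij}(t)=\langle\Pi_ek_{j,t},\Pi_ek_{i,t}\rangle .
\]
In the order of Hermitian matrices, $M\succ0$ and
$0\preceq M^e\preceq M$.

\begin{maintheorem}[\cite{DHL}]\label{main:A}
If $t$ is regular, then
\begin{equation}\label{eq:matrix}
M''\succeq2M'(M+M^e)^{-1}M',
\end{equation}
and $(\log\det M)''\ge0$. The functions $K_t=K_{D_t}(q,q)$ and
$K_t^e=K^e_{D_t}(q,q)$ satisfy
\begin{equation}\label{eq:scalar}
(\log K_t)''\ge\frac{K_t-K_t^e}{K_t+K_t^e}\bigl((\log K_t)'\bigr)^2,
\end{equation}
with equality exactly when $D_t$ is simply connected.
\end{maintheorem}

\subsection{Jet determinants and stability}
Let $M^{(\ell)}$ be the matrix of the functionals
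$f\mapsto f^{(r)}(q)/r!$, $0\le r<\ell$. With $D_0=D$, put
\[
F_\ell(t)=\log\frac{\pi^\ell e^{\ell(\ell+1)t}\det M^{(\ell)}(t)}
{\ell!\,c_D(q)^{\ell(\ell+1)}},\qquad t\le0 .
\]
At regular levels, with $M=M^{(\ell)}$, define
\[
E_\ell=(\log\det M)'',\qquad
P=M^{-1/2}(M-M^e)M^{-1/2},\qquad
\rho_\ell=\tr\bigl(P(2I-P)^{-1}\bigr).
\]
The critical values are isolated, so they play no role in the
integrals below.

\begin{maintheorem}\label{main:B}
On $(-\infty,0)$ the matrix $M^{(\ell)}$ is $C^1$ with locally
Lipschitz derivative, and
\begin{equation}\label{eq:defect}
F_\ell(t)=\int_{-\infty}^t(t-s)E_\ell(s)\,ds\qquad(t\le0).
\end{equation}
A regular level $t$ has $E_\ell(t)=0$ exactly when $D_t$ is simply
connected.
\end{maintheorem}

This is the second main theorem of \cite{DHL}, where the derivative
is shown to be locally absolutely continuous. Our Lipschitz bound
holds for every family $L_1,\ldots,L_d$; see
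Proposition~\ref{prop:critical}.

\begin{maintheorem}[\cite{DHL}]\label{main:C}
Let $t_0\le0$, $\varepsilon\ge0$, and $\delta>\varepsilon/2$.
For every $\ell\ge1$,
\[
F_\ell(t_0)\le\varepsilon\quad\Longrightarrow\quad
\int_{-\infty}^{t_0-\delta}\rho_\ell(t)\,dt
\le\frac{\varepsilon}{4\delta-2\varepsilon}.
\]
\end{maintheorem}

\subsection{Earlier work and the method}
The inequality $F_1(0)\ge0$ was conjectured by Suita \cite{Suita}
and proved by B{\l}ocki \cite{Blocki}; Guan--Zhou \cite{GZ} settled
the equality case. Convexity of $\log K_t$ follows from
Maitani--Yamaguchi \cite{MY} and Berndtsson \cite{Berndtsson}.
Its use for the Suita inequality is due to Lempert; see \cite{BL}.
Dong \cite{Dong} treated the equality case by the
Maitani--Yamaguchi formula.

The proof of Theorem~\ref{main:A} in \cite{DHL} is the only one we
know. It computes two Hadamard variations of the Green function and
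expresses $M''$ as the energy of a harmonic extension. It then
decomposes this energy by harmonic measures and their period matrix,
and minimizes a weighted norm. The equality case rests on two more
results, a boundary rigidity lemma and the inequality $K>K^e$ on
multiply connected domains.

None of these steps occurs here. We divide a representer by
$2\partial_z\Phi$ and remove the principal parts of the quotient.
The derivative of what remains is exact, and it enters our test
function. The principal parts contribute an area with the favorable
sign. If equality holds, this area vanishes and the quotient is a
Riemann map. We obtain a lower bound with explicit nonnegative terms.
The exact remainder identity, which \cite{DHL} proves in addition to
the three theorems, is not reproduced. At critical levels a residue
estimate replaces the boundary Schauder estimates of \cite{DHL},
and a scalar differential inequality replaces their
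reciprocal-trace identity.

Several ingredients are borrowed. Formula \eqref{eq:spencer} is
Spencer's formula for the Bergman projection, applied to a compactly
supported function in the manner of Bell \cite{Bell}.
Identity \eqref{eq:area} is the principle behind Gronwall's area
theorem \cite{Gronwall}; exterior areas and boundary relations such
as \eqref{eq:boundary} are classical in kernel theory \cite{BS}.
The quotient above appears as a boundary value in
\cite[Lemma~3.6]{DHL}. The pullback in Lemma~\ref{lem:smooth},
the computation in Lemma~\ref{lem:disk}, the barrier
\eqref{eq:barrier}, and the min--max step in
Section~\ref{sec:stability} follow
\cite[Proposition~2.1 and Lemmas~5.5, 5.3, 6.1]{DHL}, respectively.
All are proved below.

Section~\ref{sec:regular} contains two standard facts about the
representers. Theorem~\ref{main:A} is proved in
Section~\ref{sec:curvature}. Sections~\ref{sec:critical}
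and~\ref{sec:stability} prove Theorems~\ref{main:B}
and~\ref{main:C}.

\section{Representers at regular levels}\label{sec:regular}
By the minimum principle, every component of $D_t$ contains $q$, so
$D_t$ is connected. Put
\[
w=2\partial_z\Phi .
\]
This function is holomorphic in $D\setminus\{q\}$ and has a simple
pole of residue $1$ at $q$. Since $|w|=|\nabla\Phi|$, its zeros are
the critical points. Only finitely many of them lie in each $D_t$.

Write $\langle\cdot,\cdot\rangle_s$ and $\|\cdot\|_s$ for the
product and norm of $L^2(D_s)$. For $x\in\C^d$ set
\[
L=\sum_j\bar x_jL_j,\qquad k_s^x=\sum_jx_jk_{j,s},\qquad
m(s)=x^*M(s)x=\|k_s^x\|_s^2 .
\]
Then $k_s^x$ represents $L$, and expanding $\|f-k_s^x\|_s^2\ge0$
gives
\begin{equation}\label{eq:extremal}
m(s)=\max_{f\in A^2(D_s)}\bigl(2\re Lf-\|f\|_s^2\bigr).
\end{equation}
In particular, $m$ is nonincreasing.

If $\chi$ is a smooth radial bump of integral $1$ about $p$, the
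mean value property gives
$f^{(n)}(p)=(-1)^n\int f\,\partial_z^n\chi\,dA$. Hence
$Lf=\int f\bar\varphi\,dA$ for a smooth function $\varphi$ supported
in arbitrarily small disks about the evaluation points. When
$\supp\varphi\subset D_s$, let $v_s\in H^1_0(D_s)$ solve
$\Delta v_s=4\partial_{\bar z}\varphi$. The function
$\varphi-\partial_zv_s$ is holomorphic. Integration by parts and
density of $C_c^\infty$ in $H^1_0$ show that $\partial_zv_s$ is
orthogonal to $A^2(D_s)$. Therefore
\begin{equation}\label{eq:spencer}
k_s^x=\varphi-\partial_zv_s,\qquad
m(s)=Lk_s^x=\int\bigl(|\varphi|^2
+v_s\,\overline{\partial_{\bar z}\varphi}\bigr)\,dA .
\end{equation}

\begin{lemma}[Reflection and smooth dependence]\label{lem:smooth}
If $t$ is regular, then $k_t^x$ extends holomorphically to a
neighborhood of $\overline{D_t}$, and $M$ is $C^\infty$ near $t$.
\end{lemma}
\begin{proof}
The boundary $\partial D_t$ consists of analytic curves. The function
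$v_t$ is harmonic near them and vanishes on them, so it extends by
Schwarz reflection. By \eqref{eq:spencer}, so does $k_t^x$.

Cut off $\nabla\Phi/|\nabla\Phi|^2$ to a thin collar of
$\partial D_t$. For small $|\tau|$, its flow $\Xi_\tau$ maps $D_t$
onto $D_{t+\tau}$ and is the identity near $\supp\varphi$. Thus
$v_{t+\tau}\circ\Xi_\tau\in H^1_0(D_t)$ solves
$\operatorname{div}(B_\tau\nabla v)=4\partial_{\bar z}\varphi$,
where the coefficient matrix $B_\tau$ is smooth in $(\tau,z)$ and
$B_0=I$. These operators $H_0^1(D_t)\to H^{-1}(D_t)$ are smooth in
$\tau$ and invertible at $\tau=0$, so their inverses are smooth in
$\tau$. By \eqref{eq:spencer}, $m$ is smooth near $t$. Polarization
gives the same for $M$.
\end{proof}

\begin{lemma}[Simply connected levels]\label{lem:disk}
If $D_t$ is simply connected, there is a constant invertible matrix
$\Gamma$ such that
\begin{equation}\label{eq:disk}
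M^{(\ell)}(s)=\Gamma\,
\operatorname{diag}\bigl(je^{-2js}/\pi\bigr)_{j=1}^\ell\,\Gamma^*,
\qquad F_\ell(s)=0\qquad(s\le t).
\end{equation}
This applies to all sufficiently negative $t$.
\end{lemma}
\begin{proof}
Map $D_t$ conformally onto $\{|\zeta|<e^t\}$ by $\psi$, with
$\psi(q)=0$. Then $\log|\psi|=\Phi$ and $|\psi'(q)|=c_D(q)$.
For $s\le t$, the functions
$(j/\pi)^{1/2}e^{-js}\psi^{j-1}\psi'$, $j\ge1$, form an orthonormal
basis of $A^2(D_s)$. This gives the matrix formula, where the $j$th
column of $\Gamma$ lists the first $\ell$ Taylor coefficients of
$\psi^{j-1}\psi'$ at $q$. The matrix $\Gamma$ is triangular with
diagonal entries $\psi'(q)^j$, so $F_\ell(s)=0$.
Finally, $e^\Phi$ is the modulus of a local coordinate at $q$, and
$D_t$ shrinks to $q$ as $t\to-\infty$.
\end{proof}

\section{The curvature inequality}\label{sec:curvature}
Fix a regular level $t$ and a vector $x\in\C^d$. Write
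$\Omega=D_t$ and $k=k_t^x$, and omit the subscript $t$ elsewhere.
Primes on functions of $z$ denote complex derivatives. Define
\[
h=\frac kw,\qquad
\beta(f)=\frac1i\int_{\partial\Omega}f\,\bar h\,dz .
\]
By Lemma~\ref{lem:smooth}, $h$ is meromorphic near
$\overline\Omega$, with no pole on $\partial\Omega$.

\subsection{The test function}
\begin{lemma}[Comparison at one level]\label{lem:test}
For every $y\in\C^d$ and every $u$ holomorphic near
$\overline\Omega$,
\begin{align}
x^*M'y&=-\beta(k^y),\label{eq:first}\\
x^*M''x&\ge-2\|u\|^2-4\re\beta(u)-2\beta(h').\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
Let $s$ be near $t$. Along the positively oriented boundary
$\partial D_s$ we have $w\,dz=i|w|\,d\sigma$, where $d\sigma$ is
arc length. For $f$ holomorphic near $\overline\Omega$, the coarea
formula therefore gives
\begin{equation}\label{eq:coarea}
\frac d{ds}\langle f,k\rangle_s
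=\int_{\partial D_s}\frac{f\bar k}{|w|}\,d\sigma
=\frac1i\int_{\partial D_s}f\,\bar h\,dz .
\end{equation}
The smooth function $N(s)=\|k\|_s^2$ thus has $N'(t)=\beta(k)$.
For $s>t$, Stokes' theorem gives
\[
N'(s)-N'(t)=2\int_{D_s\setminus D_t}k\,\overline{h'}\,dA
=2\int_{D_s\setminus D_t}h'\,\bar k\,dA,
\]
the last step because the left side is real. Applying the coarea
formula again, we find $N''(t)=2\beta(h')$. In particular,
$\beta(h')$ is real.

Use $f=k+\tau u$ as a competitor in \eqref{eq:extremal} at the level
$t+\tau$. Since $Lf=\langle f,k\rangle$,
\begin{align*}
2\re Lf-\|f\|^2&=m(t)-\tau^2\|u\|^2,\\
\|f\|_{t+\tau}^2-\|f\|^2
&=\tau\beta(k)+\tau^2\beta(h')+2\tau^2\re\beta(u)+O(|\tau|^3).
\end{align*}
Hence, for small $\tau$ of either sign,
\[
m(t+\tau)\ge m(t)-\tau\beta(k)
-\tau^2\bigl(\|u\|^2+2\re\beta(u)+\beta(h')\bigr)+O(|\tau|^3).
\]
As $m$ is smooth, this proves \eqref{eq:second} and
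$x^*M'x=-\beta(k)=-\int_{\partial\Omega}|k^x|^2|w|^{-1}d\sigma$.
Polarizing the last identity gives \eqref{eq:first}.
\end{proof}

\subsection{The area term}
Let $R$ be the sum of the principal parts of $h$ in $\Omega$, and
write
\[
h=G+R,\qquad \alpha=\int_{\C\setminus\Omega}|R'|^2\,dA .
\]
The function $G$ is holomorphic near $\overline\Omega$, so
$G'\in A_e^2(\Omega)$. The function $R$ is rational, has all its
poles in $\Omega$, and vanishes at infinity. Stokes' theorem on
$\Omega$ and on its complement gives
\begin{equation}\label{eq:area}
\frac1i\int_{\partial\Omega}\bar G\,dG=2\|G'\|^2,\qquad
\frac1i\int_{\partial\Omega}\bar R\,dR=-2\alpha .
\end{equation}
Substitute $R=h-G$ in the second integral. Integration by parts
shows that the cross terms are $-\beta(G')$ and its conjugate. Thus
\begin{equation}\label{eq:split}
\beta(h')=2\re\beta(G')-2\|G'\|^2-2\alpha .
\end{equation}

\begin{proposition}[Period bound]\label{prop:bound}
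Put $\Sigma=M+M^e$ and $y=\Sigma^{-1}M'x$. Then
\begin{equation}\label{eq:bound}
x^*\bigl(M''-2M'\Sigma^{-1}M'\bigr)x
\ge2\|\Pi_ek^y+G'\|^2+4\alpha .
\end{equation}
\end{proposition}
\begin{proof}
Take $u=k^y-G'$ in \eqref{eq:second}. By \eqref{eq:split} and the
parallelogram law,
\begin{align*}
x^*M''x
&\ge-4\re\beta(k^y)-2\|k^y-G'\|^2+4\|G'\|^2+4\alpha\\
&=-4\re\beta(k^y)-4\|k^y\|^2+2\|k^y+G'\|^2+4\alpha\\
&=-4\re\beta(k^y)-2\bigl(\|k^y\|^2+\|\Pi_ek^y\|^2\bigr)
+2\|\Pi_ek^y+G'\|^2+4\alpha .
\end{align*}
The last line uses $\Pi_eG'=G'$. By \eqref{eq:first} and the choice
of $y$,
\begin{equation}\label{eq:y}
-\beta(k^y)=x^*M'\Sigma^{-1}M'x=y^*\Sigma y
=\|k^y\|^2+\|\Pi_ek^y\|^2 .
\end{equation}
Substitution proves \eqref{eq:bound}.
\end{proof}

\subsection{Equality}
\begin{proposition}[The Riemann map]\label{prop:equality}
Suppose that evaluation at $q$ is one of the $L_j$ and that
$M''=2M'\Sigma^{-1}M'$ at the regular level $t$. Then $D_t$ is
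simply connected.
\end{proposition}
\begin{proof}
For each $x$, both terms on the right of \eqref{eq:bound} vanish.
Hence $R=0$, the function $h$ is holomorphic, and $h'=-\Pi_ek^y$.
Stokes' theorem now gives
$-\beta(k^y)=-2\langle k^y,h'\rangle=2\|\Pi_ek^y\|^2$.
Comparison with \eqref{eq:y} shows that $\Pi_ek^y=k^y$, so
$h'=-k^y$.

Thus $Tk=(k/w)'$ maps the space $S=\{k^x:x\in\C^d\}$ into itself.
Since $1/w=(z-q)+O(|z-q|^2)$, every function in the range of $T-I$
vanishes at $q$. The element $K_\Omega(\cdot,q)$ of $S$ does not.
So $T-I$ is not surjective, and $Tk=k$ for some nonzero $k\in S$.
For this $k$ we have $h'=wh$, and therefore
\[
\partial_z\bigl(|h|^2e^{-2\Phi}\bigr)
=\bar h\,e^{-2\Phi}(h'-wh)=0\qquad\text{in }\Omega\setminus\{q\}.
\]
It follows that $|h|=Ce^\Phi$ with $C>0$. Hence $h$ maps $\Omega$
properly onto a disk. Its only zero is the simple zero at $q$, so
it has degree one and is biholomorphic.
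\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Proposition~\ref{prop:bound} gives \eqref{eq:matrix}. Since
$M^e\preceq M$, we have $2\Sigma^{-1}\succeq M^{-1}$, and so
\begin{equation}\label{eq:Q}
Q:=M''-M'M^{-1}M'\succeq M'\bigl(2\Sigma^{-1}-M^{-1}\bigr)M'\succeq0,
\qquad(\log\det M)''=\tr(M^{-1}Q)\ge0 .
\end{equation}
For evaluation at $q$ alone, \eqref{eq:matrix} reads
$K_t''\ge2(K_t')^2/(K_t+K_t^e)$, which is a rearrangement of
\eqref{eq:scalar}. Equality forces simple connectivity by
Proposition~\ref{prop:equality}. Conversely, if $D_t$ is simply
connected, then $K_t^e=K_t$, and $\log K_s$ is affine for $s\le t$
by Lemma~\ref{lem:disk}. Both sides of \eqref{eq:scalar} are then
zero.
\end{proof}

\section{Critical levels and the defect formula}\label{sec:critical}
We express $M'$ as an integral over a fixed curve plus residues at
the critical points. A new residue appears when the level passes a
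critical value, and it starts from zero.

\subsection{The residue estimate}
\begin{proposition}[Lipschitz continuation]\label{prop:critical}
For any family $L_1,\ldots,L_d$, the matrix $M$ is $C^1$ and $M'$
is locally Lipschitz, at critical as well as regular levels.
\end{proposition}
\begin{proof}
By polarization and Lemma~\ref{lem:smooth}, it suffices to study
$m$ near a critical value $t_*$. Choose $a<a_1<t_*<b<0$ and
$\varphi$ so that $\supp\varphi\subset D_a$ and $t_*$ is the only
critical value in $[a,b]$. Put $J=[a_1,b]\setminus\{t_*\}$.
Constants $C$ will be independent of $s,t\in J$.

Fix a smooth solution of $\Delta V=4\partial_{\bar z}\varphi$ on
$\C$. Since $v_t-V$ is harmonic, $|v_t|\le2\max_{\overline D}|V|$.
Apply the maximum principle to $|v_t|-C(t-\Phi)$ on
$D_t\setminus\overline{D_a}$, and then to the harmonic function
$v_t-v_s$ on $D_s$. We obtain
\begin{equation}\label{eq:barrier}
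|v_t|\le C(t-\Phi)\ \text{ on }D_t\setminus D_a,\qquad
|v_t-v_s|\le C(t-s)\ \text{ on }D_s\quad(s<t).
\end{equation}
By \eqref{eq:spencer}, $m$ is Lipschitz on $J$. Being monotone on
$[a_1,b]$, it is also continuous at $t_*$. It remains to show that
$m'$ is Lipschitz on $J$.

The differentials of $\bar v_t$ and $\Phi$ both vanish along
$\partial D_t$. Consequently
\begin{equation}\label{eq:boundary}
\overline{\partial_zv_t/w}=\partial_z\bar v_t/w
\qquad\text{on }\partial D_t .
\end{equation}
There $k_t^x=-\partial_zv_t$, so \eqref{eq:first} becomes
\[
m'(t)=i\int_{\partial D_t}\omega_t,\qquad
\omega_t=\frac{\partial_zv_t\;\partial_z\bar v_t}{w}\,dz .
\]
The form $\omega_t$ is meromorphic near $\{a\le\Phi\le t\}$.
The residue theorem gives
\[
m'(t)=i\int_{\partial D_a}\omega_t-2\pi\sum_pr_p(t).
\]
Here $p$ runs over the critical points with $\Phi(p)=t_*$, and
$r_p(t)$ is $\operatorname{Res}_p\omega_t$ for $t>t_*$ and $0$ for
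$t<t_*$. The integral over $\partial D_a$ is Lipschitz on $J$, by
\eqref{eq:barrier} and interior gradient estimates.

Let $w$ vanish to order $n-1$ at $p$. On a fixed disk
$U\subset D\setminus\overline{D_a}$ about $p$,
\[
|\Phi-t_*|\le C|z-p|^n,\qquad |w|\ge|z-p|^{n-1}/C .
\]
For $s\in(t_*,b]$ put $\eta=s-t_*$ and $\varrho=\kappa\eta^{1/n}$.
Choose $\kappa>0$, independent of $s$, so small that the disk
$|z-p|\le2\varrho$ lies in $U$ and $|\Phi-t_*|\le\eta/2$ on it.
Let $s\le t\le\min(b,s+\eta)$. By \eqref{eq:barrier}, on this disk
$|v_t|\le C\eta$ and $|v_t-v_s|\le C(t-s)$. On the circle
$|z-p|=\varrho$ we therefore have
\[
|\nabla v_t|\le\frac{C\eta}{\varrho},\qquad
|\nabla(v_t-v_s)|\le\frac{C(t-s)}{\varrho},\qquad
\int_{|z-p|=\varrho}\frac{|dz|}{|w|}\le\frac{C\varrho^2}{\eta}.
\]
Computing the residues on this circle yields
\[
|r_p(s)|\le C(s-t_*),\qquad |r_p(t)-r_p(s)|\le C(t-s).
\]
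The second bound, applied in successive steps, makes $r_p$ Lipschitz
on $(t_*,b]$. The first gives $r_p(s)\to0$ as $s\downarrow t_*$.
Hence $r_p$ is Lipschitz on $J$, and so is $m'$.
\end{proof}

\subsection{The determinant defect}
\begin{proof}[Proof of Theorem~\ref{main:B}]
Proposition~\ref{prop:critical} gives the regularity. Thus $F_\ell'$
is locally Lipschitz, and $F_\ell''=E_\ell\ge0$ at regular levels.
Since $F_\ell$ vanishes near $-\infty$ by Lemma~\ref{lem:disk},
two integrations give \eqref{eq:defect} for $t<0$.
Bergman kernels converge locally uniformly under increasing
exhaustion of a bounded domain \cite{Ramadanov}. Hence
$F_\ell(t)\to F_\ell(0)$ as $t\uparrow0$, and monotone convergence
gives \eqref{eq:defect} at $t=0$.

Let $t$ be regular. If $E_\ell(t)=0$, then $Q=0$ by \eqref{eq:Q},
so
\[
M''=M'M^{-1}M'\preceq2M'\Sigma^{-1}M'\preceq M''.
\]
Proposition~\ref{prop:equality} shows that $D_t$ is simply connected.
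The converse follows from \eqref{eq:disk}.
\end{proof}

\section{Stability for complete jets}\label{sec:stability}
Write $M=M^{(\ell)}$ and $F=F_\ell$, and let
$\lambda_1\le\cdots\le\lambda_\ell$ be the eigenvalues of
$A=-M^{-1/2}M'M^{-1/2}$. The function $\rho_\ell$ is measurable,
because $M^e$, like $M$, is nonincreasing in $t$.

\begin{lemma}[The least eigenvalue]\label{lem:eigen}
For every $t<0$ we have $\lambda_1(t)\ge2-F'(t)$.
\end{lemma}
\begin{proof}
Let $x\ne0$. At regular levels, \eqref{eq:Q} and the
Cauchy--Schwarz inequality give
$m''\ge x^*M'M^{-1}M'x\ge(m')^2/m$. The Rayleigh quotient
$-m'/m=-x^*M'x/x^*Mx$ is continuous by
Proposition~\ref{prop:critical}, so it is nonincreasing in $t$.
By the min--max principle, each $\lambda_j$ is nonincreasing.
Near $-\infty$, formula \eqref{eq:disk} gives $\lambda_j=2j$.
Hence $\lambda_j\le2j$ everywhere, and
\[
F'=\ell(\ell+1)-\tr A=\sum_{j=1}^\ell(2j-\lambda_j)\ge2-\lambda_1 .
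\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Put $t_1=t_0-\delta$. By \eqref{eq:defect}, $F$ is convex and
nonnegative on $(-\infty,0]$. Thus, for $t\le t_1$,
\[
F'(t)\le F'(t_1)\le\frac{F(t_0)-F(t_1)}{\delta}
\le\frac\varepsilon\delta<2 .
\]
Since $\Sigma=M^{1/2}(2I-P)M^{1/2}$, we have
$2\Sigma^{-1}-M^{-1}=M^{-1/2}P(2I-P)^{-1}M^{-1/2}$.
At regular $t\le t_1$, formula \eqref{eq:Q} and
Lemma~\ref{lem:eigen} now give
\[
F''\ge\tr\bigl(A^2P(2I-P)^{-1}\bigr)\ge(2-F')^2\rho_\ell .
\]
In other words, $\rho_\ell\le\bigl(1/(2-F')\bigr)'$ almost everywhere
on $(-\infty,t_1]$. The function $F'$ is locally Lipschitz and
vanishes near $-\infty$, so
\[
\int_{-\infty}^{t_1}\rho_\ell\,dt
\le\frac1{2-F'(t_1)}-\frac12
\le\frac1{2-\varepsilon/\delta}-\frac12
=\frac{\varepsilon}{4\delta-2\varepsilon}.
\qedhere
\]
\end{proof}

\section*{Disclosure of assistance}
The arguments and text of this note were produced by a language model.

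\end{document}
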